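\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{algo}{Algorithm}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\inn}[1]{\langle #1\rangle}
\newcommand{\Accept}{\mathsf{Accept}}
\newcommand{\Reject}{\mathsf{Reject}}
\newcommand{\Abstain}{\mathsf{Abstain}}
\newcommand{\Search}{\mathsf{Search}}
\newcommand{\Capp}{\mathsf{cap}}
\newcommand{\dist}{\mathsf{dist}}
\DeclareMathOperator{\sign}{sign}
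\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\poly}{poly}

\title{Optimal Distribution-Robust Halfspace Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A distribution-robust halfspace tester must decide correctly when its input distribution is the standard Gaussian on $\R^n$. On other distributions it may abstain, but it may not give a wrong answer. Chen, Ferreira Pinto Jr., Harms and Servedio gave such a tester with $O(n^{2/3}\poly(1/\eps))$ non-adaptive queries, and conjectured that the optimal number lies between $\Omega((n/\log n)^{1/3})$ and $O(\sqrt n)$.

We prove that the non-adaptive complexity is $\Theta((n/\log n)^{1/3}/\eps)$ for all $n^{-1/7}\le\eps\le1/100$. For any fixed number $r$ of rounds of queries and $n^{-1/(7r)}\le\eps\le1/100$, it is $\Theta((n/(\eps^3\log n))^{1/(2r+1)})$. With full adaptivity it is $\Theta(\log n+1/\eps)$, and with samples alone it is $\Theta(n)$ for constant $\eps$. This proves all three parts of their conjecture and closes the gap that the conjecture leaves open.
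\end{abstract}

\section{Introduction}

Before fitting a linear classifier to data, we would like to know whether any linear classifier fits. Suppose that points are drawn from a distribution $\cD$ over $\R^n$ and labelled by $f\colon\R^n\to\{\pm1\}$. We say that $f$ is \emph{$\eps$-far} under $\cD$ if
\[
\dist_\cD(f,h):=\P_{y\sim\cD}[f(y)\ne h(y)]>\eps
\]
for every halfspace $h(x)=\sign(\inn{w,x}-t)$. A halfspace tester uses labelled samples and queries to distinguish halfspaces from functions that are $\eps$-far.

The cost of this task depends on what is known about $\cD$. If $\cD$ is promised to be the standard Gaussian, then $\poly(1/\eps)$ queries suffice \cite{MORS10}, as do $\widetilde O(\sqrt n)$ samples for constant $\eps$ \cite{BBBY12,Har19}. These testers guarantee nothing when the promise fails. With no promise, testing is about as hard as learning: it takes $\widetilde\Omega(n)$ queries \cite{CP22}, or $\Theta(n/\eps)$ samples \cite{BFH21,CFHPS26}. Inspired by testable learning \cite{RV23}, Chen, Ferreira Pinto Jr., Harms and Servedio proposed a model between these two.

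\begin{definition}[Distribution-Robust Halfspace Testers \cite{CFHS26a,CFHS26b}]
A \emph{robust tester} receives $\eps$, labelled samples from an arbitrary $\cD$, and query access to $f$. It outputs $\Accept$, $\Reject$ or $\Abstain$. With probability at least $3/4$, all of the following hold:
\begin{enumerate}
\item If $f$ is a halfspace, the output is not $\Reject$.
\item If $f$ is $\eps$-far under $\cD$, the output is not $\Accept$.
\item If $\cD=\cN(0,I_n)$, the output is not $\Abstain$.
\end{enumerate}
\end{definition}

As in \cite{CFHS26a,CFHS26b}, the \emph{cost} of a tester is its number of samples plus its number of queries. An \emph{$r$-round} tester (cf.\ \cite{CG17}) draws its samples and then makes $r$ batches of queries. Each batch may depend on the labelled samples and on the earlier answers. \emph{Non-adaptive} means one round, and \emph{sample-based} means no queries. All functions and distributions are Borel.

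The main results of \cite{CFHS26a} are a non-adaptive robust tester of cost $O(n^{2/3}/\eps^{38})$ and an $\Omega(n^{2/3})$ lower bound for sample-based robust testers. That paper also records, as a conjecture, three unverified claims which it attributes to GPT 6 Astra. The table compares these with our results, for constant $\eps$.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|c|c}
& Proved in \cite{CFHS26a} & Conjectured in \cite{CFHS26a} & This paper\\\hline
Non-adaptive & $O(n^{2/3})$ & $\Omega((n/\log n)^{1/3})$, $O(\sqrt n)$ & $\Theta((n/\log n)^{1/3})$\\
$r$ rounds & $O(n^{2/3})$ & & $\Theta((n/\log n)^{1/(2r+1)})$\\
Adaptive & $O(n^{2/3})$ & $\Theta(\log n)$ & $\Theta(\log n)$\\
Sample-based & $\Omega(n^{2/3})$ & $\Omega(n)$ & $\Theta(n)$
\end{tabular}
\end{center}

\subsection{Results}

Our main theorem determines the non-adaptive cost up to a constant factor.

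\begin{theorem}[Non-Adaptive Queries]\label{thm:main}
For every $\eps\in(0,1)$ there is a non-adaptive robust tester of cost
\[
O\left(\frac1\eps\Big(\frac n{\log n}\Big)^{1/3}+\frac1{\eps^8}\right).
\]
For $n^{-1/7}\le\eps\le1/100$, the optimal cost is $\Theta\big((n/\log n)^{1/3}/\eps\big)$.
\end{theorem}

Our tester chooses its queries without looking at any label. The lower bound holds even for testers that use the labels of their samples to choose queries. Both bounds extend to any fixed number of rounds.

\begin{theorem}[Bounded Adaptivity]\label{thm:rounds}
Fix $r\ge1$. For $n^{-1/(7r)}\le\eps\le1/100$, the optimal cost of an $r$-round robust tester is
\[
\Theta_r\left(\Big(\frac n{\eps^3\log n}\Big)^{1/(2r+1)}\right).
\]
\end{theorem}

Theorem~\ref{thm:main} follows by taking $r=1$. When $\eps<n^{-1/7}$ we use instead the distribution-free tester with $O(n/\eps)=O(\eps^{-8})$ samples \cite{CFHPS26}, and when $\eps>1/100$ we use the tester for $\eps=1/100$.

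\begin{theorem}[Adaptive Queries]\label{thm:adaptive}
For all $0<\eps\le1/100$, the optimal cost of an adaptive robust tester is $\Theta(\log n+1/\eps)$.
\end{theorem}

\begin{theorem}[Sample Lower Bound]\label{thm:samples}
For all sufficiently large $n$ and all $\eps<1/2$, a sample-based robust tester needs more than $n/4$ samples.
\end{theorem}

These theorems also supply the two separations marked as open in \cite[Figure~1]{CFHS26b}. Adaptive robust testing can be much cheaper than non-adaptive robust testing. It can also be much more expensive than adaptive distribution-specific testing, since the cost of the latter is independent of $n$ for halfspaces.

\subsection{Techniques}

\subsubsection{Distribution-Picky Testing}

Following \cite{CFHS26a,CFHS26b}, a \emph{picky tester} must, with probability at least $3/4$,
\begin{itemize}
\item accept in the \emph{YES case}, where $f$ is a halfspace and $\cD=\cN(0,I_n)$; and
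\item reject in the \emph{NO case}, where $\cD$ is arbitrary and $f$ is $\eps$-far under $\cD$.
\end{itemize}
A robust tester becomes picky if we replace $\Abstain$ by $\Reject$. Those papers prove a converse, which we recall. Repeat a picky tester $O(1)$ times to estimate, within $0.05$, its acceptance probabilities on $(f,\cD)$ and on $(f,\cN(0,I_n))$. Abstain if the estimates differ by more than $0.1$. Otherwise, accept if and only if the second estimate exceeds $1/2$. This is a robust tester. The repetitions run in parallel, and labels of simulated samples can be queried in the first round if they are not used to choose queries. So for our query bounds it suffices to study picky testers.

\subsubsection{Upper Bound}

Fix a random direction $d$. By searching for a sign change of $f$ along a line in direction $d$, we assign a real value $G(x)$ to each point $x$. If $f$ is a halfspace then $G$ is essentially linear. Evaluating $G$ to accuracy $\delta$ takes about $1/\delta$ non-adaptive queries, or $\log(1/\delta)$ adaptive ones. A three-point test certifies that $G$ is close to some linear function $\ell$ under the Gaussian. The remaining task is to certify that the error $b=G-\ell$ is also small under $\cD$.

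Self-correction \cite{BLR93,FY20} handles a single sample $y$. We compare $G(g+\lambda y)-G(g)$ with $\lambda G(y)$, where $g$ is Gaussian and $\lambda\approx1/\sqrt n$ is small enough that $g+\lambda y$ looks Gaussian. This needs accuracy $1/\sqrt n$, and so leads to $\sqrt n$ non-adaptive or $\log n$ adaptive queries.

To beat $\sqrt n$, we self-correct $s$ samples at once, using the point
\[
x=g+\lambda\sum_{i=1}^s\sigma_iy_i
\]
with random signs $\sigma_i$. The errors add up to $\lambda\sum_i\sigma_ib(y_i)$, which has size about $\lambda\sqrt s$. Thus about $1/(\lambda\sqrt s)$ queries detect them, unless $G(x)$ is itself wrong by a matching amount. We show that \emph{no} function of $x$ can predict this sum. This does not require $x$ to be close to Gaussian in total variation. It requires only that each summand, on its own, be well hidden by $g$, and a collision test certifies this for $\lambda$ as large as about $\sqrt{(\log s)/n}$. Balancing $s$ against $\sqrt{n/(s\log s)}$ gives $s=(n/\log n)^{1/3}$.

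\subsubsection{Lower Bound}

The hard distribution is uniform on $n^3$ nearly Gaussian points. The hard function is the sign of a linear function that has been tilted separately on a cone around each of these points. Near any one point, it looks like a halfspace. We show that on everything a tester with $s$ samples can reach, it agrees with a single halfspace up to a margin of about $\sqrt{s(\log n)/n}$. A tester with $r$ rounds of $s$ queries is unlikely to come much closer than $s^{-r}$ to a random hyperplane. Comparing these two quantities gives the bound.

The sample lower bound uses a different pair of requirements. A robust tester must reject random labels on the Gaussian, and must not reject a halfspace on a Gaussian that has been flattened along the normal vector.

\subsection{Future Work and Open Problems}

The dependence on $\eps$ remains open in two regimes. For $r$ rounds we do not know the optimal cost when $\eps<n^{-1/(7r)}$. For $r\ge2$ the formula in Theorem~\ref{thm:rounds} must eventually fail, because of the $\Omega(1/\eps)$ lower bound. For samples, there is a gap between $\Omega(n+1/\eps)$ and $O(n/\eps)$. Also, Theorem~\ref{thm:samples} uses robustness and badly conditioned Gaussians. It does not improve the $\Omega(n^{2/3})$ bounds of \cite{CFHS26a} for sample-based picky testers or for nearly isotropic Gaussians.

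\section{Upper Bound: Linearity and Hidden Shifts}\label{sec:tools}

\subsection{Preliminaries}

Logarithms are natural, $\sign(0)=1$, and $\|\cdot\|$ is the Euclidean norm. We write $\phi$ and $\Phi$ for the standard Gaussian density and distribution function. A \emph{sign} is a uniform element of $\{\pm1\}$, and $g$ is a standard Gaussian vector independent of everything else. For a real random variable $B$, let $\cL(B,\Delta):=\sup_t\P[|B-t|\le\Delta]$.

\begin{lemma}[Littlewood--Offord]\label{lem:LO}
Let $\beta_1,\dots,\beta_m$ be i.i.d.\ with $\P[|\beta_1|\ge\rho]\ge p$, and let $\sigma_1,\dots,\sigma_m$ be independent signs. Then $\cL(\sum_j\sigma_j\beta_j,\Delta)=O\big((1+\Delta/\rho)/\sqrt{pm}\big)$.
\end{lemma}
\begin{proof}
Except with probability $4/(pm)$, at least $pm/2$ of the $\beta_j$ have absolute value at least $\rho$. Given such $\beta_j$, Erd\H os's theorem \cite{Erd45} bounds the probability of any interval of length $\rho$ by $O(1/\sqrt{pm})$.
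\end{proof}

\subsection{Line Search}\label{sec:search}

For $\psi\colon\R\to\{\pm1\}$, the $r$-round procedure $\Search(\psi,R,\delta)$ starts with the interval $[-R,R]$. In each round it cuts the current interval into $\lceil(2R/\delta)^{1/r}\rceil$ equal parts and queries their endpoints. It keeps the first part whose endpoints have different labels, and outputs $0$ if there is none. After $r$ rounds it outputs the midpoint. This takes $O_r((R/\delta)^{1/r})$ queries. If $\psi$ is a threshold function that jumps inside $(-R,R)$, the output is within $\delta/2$ of the jump.

Given $d\in\R^n$ and a large number $M$, define
\[
G_{R,\delta}(x):=\Search\big(u\mapsto f(M(x-ud)),\,R,\,\delta\big).
\]
For \emph{every} $f$, this is a fixed bounded Borel function of $x$. We will need nothing more about it in the NO case.

In the YES case, write $f(x)=\sign(\inn{w,x}-t)$ with $\|w\|=1$, and put
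\begin{equation}\label{eq:l0}
\ell_0(x):=\frac{\inn{w,x}}{\inn{w,d}},\qquad\theta_0:=\frac t{\inn{w,d}}.
\end{equation}
Then $u\mapsto f(ud)$ jumps at $\theta_0$, and $u\mapsto f(M(x-ud))$ jumps at $\ell_0(x)-\theta_0/M$. Hence, for $\delta\le1$,
\begin{equation}\label{eq:accurate}
|G_{R,\delta}(x)-\ell_0(x)|\le\delta\qquad\text{if }|\ell_0(x)|<R-1\text{ and }|\theta_0|/M\le\delta/2.
\end{equation}
Call $d$ \emph{good} if $1/100\le|\inn{w,d}|\le100$. A Gaussian $d$ is good with probability at least $0.99$. For good $d$ and Gaussian $y$, the variable $\ell_0(y)$ is centred Gaussian with standard deviation at most $100$, and
\begin{equation}\label{eq:margin}
\P[|\ell_0(y)-\theta_0|\le z]\le80z\qquad\text{for all }z>0.
\end{equation}

\subsection{A Dimension-Free Linearity Test}

The \emph{defect} of $G\colon\R^n\to\R$ is the random variable
\[
\partial G:=G(x)+G(x')-\sqrt2\,G\big((x+x')/\sqrt2\big),\qquad x,x'\sim\cN(0,I_n)\text{ independent.}
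\]
It vanishes for linear functions. The noisy additivity tester of \cite{ABFKY23} loses a factor $\poly(n)$ in accuracy, which we cannot afford. Hermite analysis, used for a related test in \cite{KM13}, loses nothing but needs a bound on the mean square of the defect. We remove that requirement by an induction on scales.

\begin{lemma}[Linearity test]\label{lem:linear}
There are absolute constants $\kappa_0>0$ and $C_0\ge1$ with the following property. If $G$ is bounded, $\delta>0$ and $\P[|\partial G|>\delta]\le\kappa_0$, then some linear function $\ell$ satisfies $\P[|G(g)-\ell(g)|>C_0\delta]\le0.01$.
\end{lemma}
\begin{proof}
Write $z=(x+x')/\sqrt2$. If a bounded function $H$ has Hermite decomposition $\sum_jH_j$, then $\E[\partial H\mid z]=\sum_j(2^{1-j/2}-\sqrt2)H_j(z)$. The multiplier has absolute value at least $\sqrt2-1$ for every $j\ne1$. So the linear function $H_1$ satisfies
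\begin{equation}\label{eq:hermite}
\E(H(g)-H_1(g))^2\le6\,\E(\partial H)^2.
\end{equation}

Let $\eta\le0.01$ be a small constant, and set $\kappa_0=\eta^{7/6}$ and $C_0=1/\eta$. Call $T>0$ \emph{feasible} if some linear $\ell$ has
\[
\E\min\{(G(g)-\ell(g))^2,T^2\}\le\eta T^2.
\]
All large $T$ are feasible. We claim that if $T\ge\delta/\eta$ is feasible, then so is $T/2$. It follows that some $T<\delta/\eta$ is feasible, and Markov's inequality finishes the proof.

To prove the claim, let $F=G-\ell$, so that $\partial F=\partial G$. The set $B=\{|F|>T/3\}$ has Gaussian measure at most $9\eta$. If $|F(x)|>T$ and $|\partial F|\le\delta$, then $x'\in B$ or $z\in B$, since $(1+\sqrt2)/3<0.99$. For $\varrho$-correlated standard Gaussian vectors with $\varrho\ge0$, hypercontractivity bounds the probability that both lie in $B$ by $\P[g\in B]^{2/(1+\varrho)}$ \cite[Chapter~11]{OD14}. The pairs $(x,x')$ and $(x,z)$ have $\varrho\le1/\sqrt2$, so the exponent is at least $7/6$. Therefore
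\[
p:=\P[|F(g)|>T]\le\kappa_0+2(9\eta)^{7/6}=O(\eta^{7/6}).
\]
Let $H$ be $F$ truncated to $[-T,T]$. Then $|\partial H|\le4T$ always, and $|\partial H|\le\delta\le\eta T$ except with probability $\kappa_0+3p$. By \eqref{eq:hermite},
\[
\E\min\{(F(g)-H_1(g))^2,T^2/4\}\le6\,\E(\partial H)^2+pT^2=O(\eta^{7/6})\,T^2.
\]
For small enough $\eta$ this is at most $\eta T^2/4$, so $T/2$ is feasible.
\end{proof}

\subsection{Hidden Shifts}

\begin{definition}[Hidden vectors]
A random vector $Z\in\R^n$ is \emph{$\kappa$-hidden} if $\Var_Z\big(\E_gQ(g+Z)\big)\le\kappa$ for every $Q\colon\R^n\to\mathbb C$ with $|Q|\le1$.
\end{definition}

The criterion below uses the kernel $e^{\inn{z,z'}}$ familiar from the second moment method for Gaussian mixtures \cite{IS03}.

\begin{lemma}\label{lem:hidden}
\begin{enumerate}
\item Let $Z$ be bounded and let $Z'$ be an independent copy. If $\E_{Z'}|e^{\inn{Z,Z'}}-1|\le\kappa$ almost surely, then $Z$ is $\kappa$-hidden.
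\item The sum of a $\kappa$-hidden vector and an independent $\kappa'$-hidden vector is $(\kappa+\kappa')$-hidden.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $L_z(g)=e^{\inn{z,g}-\|z\|^2/2}-1$, so that $\E_g[L_zL_{z'}]=e^{\inn{z,z'}}-1$. Put
\[
q(z)=\E_gQ(g+z)-\E_gQ(g)=\E_g[Q(g)L_z(g)].
\]
By Cauchy--Schwarz in $g$,
\[
\big(\E|q(Z)|^2\big)^2\le\E_g\Big|\E_Z\big[\overline{q(Z)}L_Z(g)\big]\Big|^2
=\E\big[\overline{q(Z)}q(Z')(e^{\inn{Z,Z'}}-1)\big]\le\kappa\,\E|q(Z)|^2.
\]
The last step uses $2|q(Z)q(Z')|\le|q(Z)|^2+|q(Z')|^2$. This proves the first part. The second part is the law of total variance, because translates of $Q$, and averages of translates, are bounded by $1$.
\end{proof}

The next lemma is the main step of the upper bound. It makes no assumption on how $\beta_j$ depends on $Z_j$, and needs no moments of $\beta_j$. We work with characteristic functions, as in Esseen's concentration inequality \cite{Ess66}.

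\begin{lemma}[Unpredictability]\label{lem:predict}
Let $(Z_j,\beta_j)\in\R^n\times\R$, for $j\in[m]$, be i.i.d.\ pairs with $Z_j$ $\kappa$-hidden. For every $H\colon\R^n\to\R$ and $\Delta>0$,
\[
\P\Big[\Big|H\Big(g+\sum_jZ_j\Big)-\sum_j\beta_j\Big|\le\Delta\Big]\le2\sqrt{m\kappa}+4\,\cL\Big(\sum_j\beta_j,\Delta\Big).
\]
\end{lemma}
\begin{proof}
Write $X=H(g+\sum_jZ_j)$ and $B=\sum_j\beta_j$. Fix $\xi\in\R$, and let $u_j=e^{-\mathrm i\xi\beta_j}$ and $\mu=\E u_j$. Then
\[
e^{-\mathrm i\xi B}-\mu^m=\sum_{j=1}^m\Big(\prod_{l<j}u_l\Big)(u_j-\mu)\,\mu^{m-j}.
\]
Condition on all pairs except the $j$th. Then $\E_ge^{\mathrm i\xi X}$ is a function of $Z_j$ with variance at most $\kappa$, while $u_j-\mu$ has mean zero and variance $1-|\mu|^2$. Using Cauchy--Schwarz twice,
\[
\big|\E e^{\mathrm i\xi(X-B)}-\E e^{\mathrm i\xi X}\,\E e^{-\mathrm i\xi B}\big|
\le\sqrt{\kappa(1-|\mu|^2)}\sum_{j=1}^m|\mu|^{m-j}\le\sqrt{m\kappa}.
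\]
Now average over $\xi\sim\cN(0,\Delta^{-2})$. With $X'$ a copy of $X$ independent of $B$, we obtain
\[
\E e^{-(X-B)^2/(2\Delta^2)}\le\sqrt{m\kappa}+\E e^{-(X'-B)^2/(2\Delta^2)}\le\sqrt{m\kappa}+2.3\,\cL(B,\Delta).
\]
For the last step, cover $\R$ by the intervals of length $2\Delta$ centred at $X'+2\Delta l$, $l\in\mathbb Z$, and use $1+2\sum_{l\ge1}e^{-(2l-1)^2/2}<2.3$. The left side is at least $e^{-1/2}\,\P[|X-B|\le\Delta]$.
\end{proof}

\subsection{Whittling Down the Distribution}

As in \cite{CFHS26a}, we discard a small part of $\cD$ so that the rest is well behaved. Say that $y$ and $y'$ \emph{collide} if $|\inn{y,y'}|>4\sqrt{n\log n}$. The \emph{collision test} draws $y_1,\dots,y_s,y_1',\dots,y_s'\sim\cD$. It fails if one of these points has squared norm above $2n$, or if some $y_i$ collides with some $y_j'$.

\begin{lemma}[Collision test]\label{lem:collision}
Suppose that $s\to\infty$ and $s=O(n^{10/21})$, and let $\lambda^2=(\log s)/(20n)$.
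\begin{enumerate}
\item The standard Gaussian passes with probability $1-o(1)$.
\item If $\cD$ passes with probability at least $1/10$, then there is a set $U$ with $\cD(U)\ge1-O(s^{-0.7})$ such that $\lambda\sigma y$ is $o(1/s)$-hidden. Here $\sigma$ is a sign and $y\sim\cD$ is conditioned to lie in $U$.
\end{enumerate}
\end{lemma}
\begin{proof}
A Gaussian has squared norm above $2n$ with probability $e^{-\Omega(n)}$. It collides with a fixed point of squared norm at most $2n$ with probability at most $2n^{-4}$. This gives the first part.

For the second part, let $U_1$ be the set of $y$ with $\|y\|^2\le2n$ that collide with $y'\sim\cD$ with probability at most $s^{-0.9}$. We have $\cD(U_1)\ge1-s^{-0.9}$. Otherwise, with probability $1-o(1)$, some $y_i$ would lie outside $U_1$ and would cause the test to fail.

For $y\in U_1$, let $\deg(y)$ be the probability that $y'\sim\cD$ lies in $U_1$ and collides with $y$. Let $\deg(y)=0$ outside $U_1$, and put $p=\E\deg(y)$. The number $X$ of colliding pairs $(y_i,y'_j)$ inside $U_1$ has mean $s^2p$, and
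\[
\Var X\le s^2p+2s^3\,\E[\deg(y)^2]\le s^2p\,(1+2s^{0.1}).
\]
Since $\P[X=0]\ge1/10$, Chebyshev's inequality gives $p=O(s^{-1.9})$. By Markov's inequality, $U=\{y\in U_1:\deg(y)\le s^{-1.2}\}$ has mass $1-O(s^{-0.7})$.

Fix $y\in U$, and draw $y'$ from $\cD$ conditioned on $U$. Splitting according to whether $y$ and $y'$ collide,
\[
\E_{y'}\big|e^{\pm\lambda^2\inn{y,y'}}-1\big|\le8\lambda^2\sqrt{n\log n}+2s^{-1.2}e^{2n\lambda^2}
=O\Big(\frac{\log^{3/2}n}{\sqrt n}\Big)+2s^{-1.1}=o(1/s).
\]
Now apply Lemma~\ref{lem:hidden}.
\end{proof}

\section{Upper Bound: Tester and Proof of Correctness}\label{sec:tester}

We prove the upper bound in Theorem~\ref{thm:rounds}. Fix $r$, let $n$ be large, and let $n^{-1/(7r)}\le\eps\le1/100$. All $o(1)$ terms are uniform in $\eps$, $f$ and $\cD$. Set
\[
k=\Big\lceil\Big(\frac n{\eps^3\log n}\Big)^{1/(4r+2)}\Big\rceil,\qquad s=k^2,\qquad\lambda=\sqrt{\frac{\log s}{20n}}.
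\]
The assumption on $\eps$ gives
\begin{equation}\label{eq:range}
s=O(n^{10/21})\qquad\text{and}\qquad s\eps^3\ge n^{\Omega_r(1)}.
\end{equation}
In particular, $\eps k\to\infty$ and $\lambda k\to0$. For small absolute constants $c_1,c_2\in(0,1)$ and a large absolute constant $R_0$, set
\[
\gamma=10^{-6}\eps,\quad\rho=c_1\gamma\sqrt\eps,\quad\rho'=\frac{c_2\rho}{20},\quad\Delta=c_2\lambda k\rho,\quad\delta=\frac\Delta{4C_0},\quad M=\frac n\delta.
\]
Note that $\delta\le\rho'$. We use two line searches: the \emph{coarse} search $A:=G_{\log n,\rho'}$ and the \emph{fine} search $G:=G_{R_0,\delta}$.

A \emph{block} is a point $S=k^{-1/2}\sum_{i=1}^k\sigma_iy_i$, formed from fresh samples $y_i\sim\cD$ and fresh signs $\sigma_i$. Blocks let us combine $s$ samples while running only $O(k)$ coarse searches, which is how we obtain the optimal dependence on $\eps$.

\begin{algo}[$r$-round picky tester]\label{alg:rounds}
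Draw $d\sim\cN(0,I_n)$. Let $\theta=\Search(u\mapsto f(ud),\log n,\rho')$ and $\omega=f(d\log n)$.
\begin{enumerate}
\item \emph{Margin test.} Draw $\lceil10/\eps\rceil$ samples. \textbf{Accept} if they all have the same label. Otherwise, \textbf{reject} if one of them has $\omega f(y)(A(y)-\theta)<\gamma$.
\item \emph{Collision test.} \textbf{Reject} if the collision test fails.
\item \emph{Block test.} Draw a block $S$. \textbf{Reject} if $|A(S)-k^{-1/2}\sum_i\sigma_iA(y_i)|>\rho$.
\item \emph{Linearity test.} Draw $\lceil3/\kappa_0\rceil$ copies of $\partial G$. \textbf{Reject} if one has $|\partial G|>4\delta$.
\item \emph{Main test.} Draw blocks $S_1,\dots,S_k$, signs $\zeta_1,\dots,\zeta_k$, and $g$. \textbf{Reject} if
\[
\Big|G\Big(g+\lambda\sqrt k\sum_j\zeta_jS_j\Big)-G(g)-\lambda\sqrt k\sum_j\zeta_jA(S_j)\Big|>\Delta.
\]
Otherwise, \textbf{accept}.
\end{enumerate}
\end{algo}

\subsection{YES Case}

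\begin{lemma}\label{lem:yes}
In the YES case, Algorithm~\ref{alg:rounds} accepts with probability at least $0.9$.
\end{lemma}
\begin{proof}
If $f$ is constant or $|t|>2\sqrt{\log n}$, then Step~1 accepts with probability $1-o(1)$. Otherwise, fix a good $d$. Then $|\theta_0|\le200\sqrt{\log n}$, so $|\theta-\theta_0|\le\rho'$ and $\omega=\sign\inn{w,d}$.

Every point at which $A$ or $G$ is evaluated is a centred Gaussian with covariance at most $2I_n$. There are $O(k)$ such points for $A$ and $O(1)$ for $G$. For large $R_0$, \eqref{eq:accurate} shows that with probability $0.99-o(1)$ every evaluation of $A$ is within $\rho'$ of $\ell_0$, and every evaluation of $G$ is within $\delta$ of $\ell_0$. We bound the probability that this event holds and a given step rejects.

In Step~1, $\omega f(y)(A(y)-\theta)\ge|\ell_0(y)-\theta_0|-\gamma$. By \eqref{eq:margin}, the step rejects with probability at most $160\gamma\lceil10/\eps\rceil<0.01$. Step~2 rejects with probability $o(1)$. Step~4 does not reject, since $2+\sqrt2<4$.

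In Steps~3 and~5 the contributions of $\ell_0$ cancel, and the values of $A-\ell_0$ in the sums carry independent signs. By Chebyshev's inequality, each of the following holds except with probability $0.01$. The statistic in Step~3 is at most $\rho'+10\rho'\le\rho$. The statistic in Step~5 is at most $2\delta+10\lambda k\rho'\le\Delta$.
\end{proof}

\subsection{NO Case}

\begin{lemma}\label{lem:no}
In the NO case, Algorithm~\ref{alg:rounds} accepts with probability at most $0.11$.
\end{lemma}
\begin{proof}
Fix any $d$. This fixes $A$, $G$, $\theta$ and $\omega$. Each label has mass more than $\eps$, so Step~1 accepts with probability at most $2e^{-10}$. We may assume that each of Steps~1--4 is passed with probability at least $1/10$, since otherwise we are done. We show that Step~5 is then passed with probability less than $1/10$.

\textbf{The linear function.} By Step~4, $\P[|\partial G|>4\delta]\le\kappa_0$. Lemma~\ref{lem:linear} gives a linear $\ell$ with
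\begin{equation}\label{eq:close}
\P[|G(g)-\ell(g)|>\Delta]\le0.01.
\end{equation}
Let $b=A-\ell$.

\textbf{Errors on samples.} The halfspace $h=\sign(\omega(\ell-\theta))$ differs from $f$ on a set of mass more than $\eps$. If $f(y)\ne h(y)$, then $\omega f(y)(\ell(y)-\theta)\le0$. So a sample with $f(y)\ne h(y)$ and $|b(y)|<\gamma$ fails the margin test. Such points have mass at most $\eps/2$, as $e^{-5}<1/10$. Therefore
\[
\P_{y\sim\cD}[|b(y)|\ge\gamma]\ge\eps/2.
\]

\textbf{Errors on blocks.} By Lemma~\ref{lem:LO}, for small enough $c_1$,
\[
\P\Big[\Big|\sum_{i=1}^k\sigma_ib(y_i)\Big|\le2\rho\sqrt k\Big]=O\Big(\frac{1+\rho\sqrt k/\gamma}{\sqrt{\eps k}}\Big)=O(c_1)+o(1)\le\frac1{20}.
\]
Since $\ell$ is linear, passing Step~3 means that $|b(S)-k^{-1/2}\sum_i\sigma_ib(y_i)|\le\rho$. This has probability at least $1/10$, so
\begin{equation}\label{eq:block}
\P[|b(S)|\ge\rho]\ge1/20.
\end{equation}

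\textbf{The main test.} Put $Z_j=\lambda\sqrt k\,\zeta_jS_j$ and $\beta_j=\lambda\sqrt k\,\zeta_jb(S_j)$. If Step~5 is passed and $|G(g)-\ell(g)|\le\Delta$, then by linearity of $\ell$,
\begin{equation}\label{eq:predicted}
\Big|(G-\ell)\Big(g+\sum_jZ_j\Big)-\sum_j\beta_j\Big|\le2\Delta.
\end{equation}
Let $U$ be the set from Lemma~\ref{lem:collision}. Call a block \emph{clean} if all its samples lie in $U$. A block is clean with probability $1-O(ks^{-0.7})=1-o(1)$. So, with probability $1-o(1)$, the number $m$ of clean blocks is at least $k/2$.

Condition on such a set of clean blocks, and on the samples and signs of all other blocks. The pairs $(Z_j,\beta_j)$ of the clean blocks are then i.i.d. Each such $Z_j$ is a sum of $k$ independent $o(1/s)$-hidden vectors, so it is $o(k/s)$-hidden by Lemma~\ref{lem:hidden}. By \eqref{eq:block}, a clean block has $|b(S_j)|\ge\rho$ with probability at least $1/30$.

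Apply Lemma~\ref{lem:predict} to the clean blocks, absorbing the other blocks into the function $H$. Bound the concentration function by Lemma~\ref{lem:LO}, using the signs $\zeta_j$. The probability of \eqref{eq:predicted} is at most
\[
2\sqrt{m\cdot o(k/s)}+O\Big(\frac{1+\Delta/(\lambda\sqrt k\rho)}{\sqrt k}\Big)=o(1)+O(c_2).
\]
For small enough $c_2$, this and \eqref{eq:close} bound the probability of passing Step~5 by $0.05$.
\end{proof}

\subsection{Putting Everything Together}

Lemmas~\ref{lem:yes} and~\ref{lem:no} show that Algorithm~\ref{alg:rounds} is a picky tester. The lines to be searched depend only on the unlabelled samples and on internal randomness. So all searches can run in parallel, in $r$ rounds.

The algorithm draws $O(s)$ samples. It runs $O(k)$ coarse searches, each with $O_r(\eps^{-3/2}\log n)$ queries, which is $O_r(k)$ by \eqref{eq:range}. It also runs $O(1)$ fine searches. Since $\log n=O_r(\log s)$ and $n/(\eps^3\log n)\le s^{2r+1}$,
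\[
\frac1\delta=O\Big(\sqrt{\frac n{s\eps^3\log s}}\Big)=O_r(s^r).
\]
So each fine search makes $O_r(s)$ queries. The total cost is $O_r(s)$, which proves the upper bound in Theorem~\ref{thm:rounds}.

\section{Upper Bound: Adaptive Tester}\label{sec:adaptive}

We prove the upper bound in Theorem~\ref{thm:adaptive}. Self-correcting $1/\eps$ samples separately would cost about $(\log n)/\eps$ queries. Instead we merge the samples in a binary tree, and self-correct only the root.

Let $s=2^J$ be the least power of two that is at least $C_1/\eps$, for a large constant $C_1$. Set
\[
R=s^2,\quad p_j=\frac{2^{-j}}{200},\quad\mu_*=s^{-2}\prod_{j=1}^Jp_j,\quad\lambda=\frac{10^{-3}}{\sqrt n},\quad\delta=\frac{\lambda\mu_*}{20C_0},\quad M=\frac R\delta.
\]
We now define $G(x)$ by an infinite search. Query $u\mapsto f(M(x-ud))$ at $\pm1,\pm2,\pm4,\dots,\pm R$, until the labels at $-2^i$ and $2^i$ differ. Then bisect this interval forever, always keeping a half whose endpoints have different labels, and let $G(x)$ be the limit point. If the labels never differ, let $G(x)=0$. For every $f$, the function $G$ is bounded and Borel. Stopping the bisection early gives a \emph{$\mu$-estimate}, that is, a number within $\mu$ of $G(x)$.

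\begin{algo}[Adaptive picky tester]\label{alg:adaptive}
Draw $d\sim\cN(0,I_n)$ and let $\omega=f(Rd)$. Let $\theta$ be the result of bisecting $u\mapsto f(ud)$ on $[-R,R]$ to accuracy $s^{-3}$, with $\theta=0$ if the endpoints have the same label. \textbf{Reject} if the number of queries ever exceeds $C_2(\log n+s)$, for a large constant $C_2$.
\begin{enumerate}
\item Draw $s$ samples. \textbf{Accept} if they all have the same label. Otherwise, place them at the leaves of a complete binary tree, and write $y_v$ for the point at node $v$.
\item For each leaf $v$, compute $\mu$-estimates $\widetilde G$ of $G(y_v)$ for $\mu=1,\frac12,\frac14,\dots,s^{-2}$, continuing the same bisection. Let $\mu_v$ be the first $\mu$ with $\omega f(y_v)(\widetilde G-\theta)\ge2\mu$. \textbf{Reject} if there is none.
\item For each node $v$ of height $j\ge1$, with children $v'$ and $v''$, draw a uniform angle $\varphi$ and set
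\[
y_v=y_{v'}\cos\varphi+y_{v''}\sin\varphi,\qquad\mu_v=p_j\min\{\mu_{v'},\mu_{v''}\}.
\]
Using $(\mu_v/10)$-estimates, \textbf{reject} if $|G(y_v)-G(y_{v'})\cos\varphi-G(y_{v''})\sin\varphi|>\mu_v/2$.
\item Using $(\delta/2)$-estimates, draw $\lceil3/\kappa_0\rceil$ copies of $\partial G$. \textbf{Reject} if one has $|\partial G|>4\delta$.
\item Let $y_*$ be the point at the root. \textbf{Reject} if $\|y_*\|^2>100n$. Draw $g$ and, using $(\delta/2)$-estimates, \textbf{reject} if $|G(g+\lambda y_*)-G(g)-\lambda G(y_*)|>3\delta$. Otherwise, \textbf{accept}.
\end{enumerate}
\end{algo}

The cost is $O(\log n+1/\eps)$ by construction. Note that $\mu_v\ge\mu_*$ at every node.

\subsection{YES Case}

If $f$ is constant or $|t|>s$, Step~1 accepts with probability at least $0.99$. Otherwise, fix a good $d$. Then $|\theta_0|\le100s<R/2$, so $|\theta-\theta_0|\le s^{-3}$ and $\omega=\sign\inn{w,d}$.

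Every $y_v$ is a standard Gaussian. So, with probability at least $0.98$, we have $\|y_*\|^2\le100n$ and all $O(s)$ evaluation points satisfy $|\ell_0(x)|\le R/2$. At such a point $|G(x)-\ell_0(x)|\le\delta/2$, and a $\mu$-estimate takes $O(\log(2+|\ell_0(x)|)+\log(1/\mu))$ queries. The comparisons in Steps~3--5 then succeed by the triangle inequality.

For a leaf $v$, put $m_v=|\ell_0(y_v)-\theta_0|$. In Step~2 we have $\omega f(y_v)(\widetilde G-\theta)\ge m_v-2\mu$, so any $\mu\le m_v/4$ succeeds. By \eqref{eq:margin}, all leaves have $m_v\ge4s^{-2}$ except with probability $320/s\le0.01$. In that case Step~2 is passed, with $\mu_v\ge\min\{1,m_v/8\}$.

It remains to count the queries on these events. By \eqref{eq:margin} and a union bound, the maximum of $\log\max\{1,8/m_v\}$ over $2^j$ leaves has expectation $O(j+1)$. Also $\sum_{i\le j}\log(1/p_i)=O(j^2)$. So a node of height $j$ needs $O(j^2+1)$ queries in expectation, and the whole tree needs
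\[
\sum_{j=0}^Js2^{-j}\cdot O(j^2+1)=O(s).
\]
The other searches need $O(\log R+\log(1/\delta))=O(\log n+J^2)=O(\log n+s)$ queries. By Markov's inequality, the query limit causes rejection with probability at most $0.01$. So the algorithm accepts with probability at least $0.9$.

\subsection{NO Case}

Fix any $d$, and ignore the query limit, which can only cause rejection. Step~1 accepts with probability at most $2e^{-10}$. We may assume that Step~4 is passed with probability at least $1/10$. A defect larger than $6\delta$ is always detected, so Lemma~\ref{lem:linear} gives a linear $\ell$ such that $b=G-\ell$ satisfies $\P[|b(g)|>6C_0\delta]\le0.01$.

The halfspace $\sign(\omega(\ell-\theta))$ does not depend on the samples. Except with probability $e^{-10}$, it disagrees with $f$ at some leaf; let $v_0$ be the first one. If Step~2 is passed, then $\omega f(y_{v_0})(G(y_{v_0})-\theta)\ge\mu_{v_0}$, whereas $\omega f(y_{v_0})(\ell(y_{v_0})-\theta)\le0$. Hence $|b(y_{v_0})|\ge\mu_{v_0}$.

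This inequality propagates up the tree. Let $v$ be the ancestor of $v_0$ at height $j$, and suppose that its child $v'$ on the path from $v_0$ has $|b(y_{v'})|\ge\mu_{v'}$. A uniform angle satisfies $\P[|\cos\varphi|<z]\le z$. So, except with probability $2p_j$,
\[
|b(y_{v'})\cos\varphi+b(y_{v''})\sin\varphi|\ge2p_j\mu_{v'}\ge2\mu_v.
\]
If Step~3 is passed, then $b(y_v)$ is within $\mu_v/2+3\mu_v/10$ of this combination, and thus $|b(y_v)|\ge\mu_v$. Since $\sum_j2p_j\le0.01$, we conclude that, except with probability $0.011$, either the algorithm halts before Step~5 or $|b(y_*)|\ge\mu_*$.

If $\|y_*\|^2\le100n$, then $g+\lambda y_*$ is within total variation distance $0.005$ of $g$. So, except with probability $0.025$, both $|b(g)|$ and $|b(g+\lambda y_*)|$ are at most $6C_0\delta$. Passing Step~5 would then give $\lambda|b(y_*)|\le12C_0\delta+5\delta<\lambda\mu_*$, a contradiction. Thus the algorithm accepts with probability at most $0.11$ in every case.

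\section{Lower Bound: Queries}\label{sec:lower}

We prove the lower bound in Theorem~\ref{thm:rounds} for picky testers. Fix $r$, let $n$ be large, and let $c>0$ be a small constant depending on $r$. Set
\[
s=\Big\lfloor c\Big(\frac n{\eps^3\log n}\Big)^{1/(2r+1)}\Big\rfloor,\quad\gamma=10\eps,\quad N=n^3,\quad\tau=4\sqrt{\log n},\quad\Delta=\sqrt{\frac{8\gamma^3s\tau^2}n}.
\]
Then \eqref{eq:range} still holds, so $\gamma s\to\infty$. Moreover,
\begin{equation}\label{eq:small}
s\Delta\le s^r\Delta=O(c^{r+1/2}).
\end{equation}
We show that no deterministic tester with $s$ samples and $r$ rounds of $s$ queries distinguishes the two random instances below. By averaging, the same then holds for randomized testers.

\subsection{Construction}

\begin{definition}[YES Distribution]
Draw $w\sim\cN(0,I_n/n)$. Let $\cD=\cN(0,I_n)$ and $f(x)=\sign\inn{w,x}$.
\end{definition}

For $a\in\R$, let $\pi(\cdot\mid a)$ be the uniform distribution on $\{\pm\gamma\}$ if $|a|\le\gamma$, and the point mass at $0$ otherwise. Let $\phi_n$ be the density of $\cN(0,I_n)$. For $v\in\R^n\setminus\{0\}$, let $P_v$ be the distribution on pairs $(y,b)\in\R^n\times\{0,\pm\gamma\}$ with density
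\[
\frac{\phi_n(y)}{Z(v)}\cdot\frac{\phi(u+b)}{\phi(u)}\,\pi(b\mid u+b),\qquad u=\inn{v,y},
\]
where $Z(v)$ is the normalizing constant. When $\|v\|=1$, this amounts to drawing $a\sim\cN(0,1)$ and $b\sim\pi(\cdot\mid a)$, and then a Gaussian $y$ conditioned on $\inn{v,y}=a-b$.

The marginal density of $y$ is $\phi_n(y)\nu(u)/Z(v)$, where, almost everywhere,
\[
\nu(u)=\mathbf 1[|u|>\gamma]+\tfrac12\mathbf 1[|u|\le2\gamma]\,\frac{\phi(|u|-\gamma)}{\phi(u)}\in[0.49,1.51].
\]
In particular, this density is at most $4\phi_n$. Also, $Z(v)$ is the mean of $\nu$ under $\cN(0,\|v\|^2)$, and $\int\nu\phi=1$. Since $\nu$ is bounded, comparing the two Gaussians in total variation gives
\begin{equation}\label{eq:Z}
|Z(v)-1|=O\big(\big|\|v\|^2-1\big|\big).
\end{equation}
Define $\Capp(y)=\{x:|\inn{x,y}|>\tau\|x\|\}$. For every fixed $x$,
\begin{equation}\label{eq:cap}
\P_{y\sim P_v}[x\in\Capp(y)]\le8e^{-\tau^2/2}=8n^{-8}.
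\end{equation}

\begin{definition}[NO Distribution]
Draw $v\sim\cN(0,I_n/n)$, and then independent pairs $(y_j,b_j)\sim P_v$ for $j\in[N]$. Let $\cD$ be uniform on $y_1,\dots,y_N$. Let $f=\sign F$, where
\[
F(x)=\inn{v,x}+\sum_{j\,:\,x\in\Capp(y_j)}b_j\frac{\inn{x,y_j}}{\|y_j\|^2}.
\]
\end{definition}

\begin{lemma}\label{lem:far}
With probability $1-o(1)$, this function $f$ is $\eps$-far under $\cD$.
\end{lemma}
\begin{proof}
By \eqref{eq:cap}, with probability $1-o(1)$ each $y_j$ lies in its own cap and in no other. Then $f(y_j)=\sign(\inn{v,y_j}+b_j)$. Under $P_v$, the label $\sign(u+b)$ is almost surely a function of $u$. It equals $-1,+1,-1,+1$ on the intervals
\[
(-\infty,-\gamma),\quad(-\gamma,0),\quad(0,\gamma),\quad(\gamma,\infty),
\]
respectively. When $\|v\|=1+o(1)$, each interval has probability at least $\gamma/6$.

On a line parallel to $v$, a halfspace changes sign at most once, so it is wrong on the whole of one of these intervals. The variable $u$ is independent of the component of $y$ orthogonal to $v$. Hence every halfspace has error at least $\gamma/6>1.6\eps$ under $P_v$. Halfspaces have VC dimension $n+1$. By uniform convergence, with probability $1-o(1)$ their errors under $\cD$ and under $P_v$ differ by $o(\eps)$, since $\sqrt{n/N}=1/n$.
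\end{proof}

\subsection{Indistinguishability}

In both instances $f$ is invariant under positive scaling, and $f(0)=1$. So we may assume that every query has norm $\sqrt n$. In the NO instance, the sampled indices are distinct with probability $1-o(1)$, and by symmetry we take them to be $1,\dots,s$. Let $Y$ be the matrix with rows $y_1,\dots,y_s$, and let $b=(b_1,\dots,b_s)$.

We absorb the $b_i$ into a new normal vector; a similar shift appears in the sample lower bound of \cite{CFHPS26}. Define
\begin{equation}\label{eq:w}
w=v+\sum_{i=1}^sb_i\frac{y_i}{\|y_i\|^2},\qquad e(x)=\sum_{i\le s\,:\,x\notin\Capp(y_i)}b_i\frac{\inn{x,y_i}}{\|y_i\|^2}.
\end{equation}
If $x$ lies outside the caps of the unseen points, then
\begin{equation}\label{eq:F}
F(x)=\inn{w,x}-e(x).
\end{equation}

Call the resulting law of $(w,Y,b)$ the \emph{real} law. Under the \emph{ideal} law, $w$ and $Y$ are as in the YES instance, and the $b_i\sim\pi(\cdot\mid a_i)$ are conditionally independent, where $a_i=\inn{w,y_i}$. Until the end of Section~\ref{sec:margin}, probabilities refer to the ideal law.

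Call $i$ \emph{active} if $|a_i|\le\gamma$. Let $\cG$ be the event that:
\begin{itemize}
\item $|\|w\|^2-1|\le\tau/\sqrt n$, and $|\|y_i\|^2-n|\le2\tau\sqrt n$ for every $i$;
\item $y_i\notin\Capp(y_j)$ for all $i\ne j$; and
\item at most $\gamma s$ indices are active.
\end{itemize}
This event is determined by $(w,Y)$. It has probability $1-o(1)$ by Gaussian and Chernoff bounds. Suppose $x$ is determined by $(w,Y)$ and $\|x\|^2\le2n$. The $b_i$ have conditional mean zero, so on $\cG$,
\begin{equation}\label{eq:evar}
\E[e(x)^2\mid w,Y]\le\gamma s\cdot\gamma^2\cdot\frac{2n\tau^2}{(n/2)^2}=\Delta^2.
\end{equation}
We will use the following consequence. Suppose that $V\ge0$ and an event $\cE\subseteq\cG$ are determined by $(w,Y)$, and that $\P[V\le z,\ \cE]\le Lz$ for all $z>0$. Then Chebyshev's inequality gives
\begin{equation}\label{eq:cross}
\P[V\le|e(x)|,\ \cE]\le\E\big[\min\{1,\Delta^2/V^2\}\mathbf 1_\cE\big]\le\int_0^1\frac{L\Delta}{\sqrt q}\,dq=2L\Delta.
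\end{equation}

\subsubsection{Closeness of the Real and Ideal Laws}

\begin{lemma}\label{lem:TV}
For small enough $c$, the real and ideal laws are within total variation distance $0.02$.
\end{lemma}
\begin{proof}
It suffices to show that the ratio of the real density to the ideal density is at least $0.99$ with ideal probability at least $0.99$. Recover $v$ from $(w,Y,b)$ by \eqref{eq:w}, and put $u_i=\inn{v,y_i}$ and $e_i=e(y_i)$. On $\cG$ we have $a_i=u_i+b_i+e_i$. For fixed $(Y,b)$, the map $v\mapsto w$ is a translation. So the ratio equals
\[
Z(v)^{-s}\,e^\Lambda\prod_{i=1}^s\frac{\pi(b_i\mid a_i-e_i)}{\pi(b_i\mid a_i)},\qquad
\Lambda=\frac n2\big(\|w\|^2-\|v\|^2\big)-\sum_ib_i\Big(u_i+\frac{b_i}2\Big).
\]

The $i$th factor of the product is $1$ unless $V_i:=\big||a_i|-\gamma\big|\le|e_i|$. We have $\P[V_i\le z,\ \cG]\le3z$. By \eqref{eq:cross}, the product is $1$ except with probability $6s\Delta+o(1)$.

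Next,
\begin{equation}\label{eq:norms}
\|w\|^2-\|v\|^2=\inn{w+v,w-v}=\sum_i\frac{b_i(2u_i+b_i+e_i)}{\|y_i\|^2}.
\end{equation}
Therefore
\[
\Lambda=\sum_ib_i\Big(u_i+\frac{b_i}2\Big)\Big(\frac n{\|y_i\|^2}-1\Big)+\sum_i\frac{nb_ie_i}{2\|y_i\|^2}.
\]
Only active indices contribute, and for them $|u_i+b_i/2|\le2\gamma+|e_i|$. By \eqref{eq:evar} and the inequality $\gamma\tau/\sqrt n\le\Delta$,
\[
\E[|\Lambda|\mathbf 1_\cG]\le\gamma s\cdot\gamma\cdot O\big(\gamma\tau/\sqrt n+\Delta\big)=O(s\Delta).
\]

In the same way, the absolute value of \eqref{eq:norms} has expectation $O(s/n)=o(\tau/\sqrt n)$ on $\cG$. So $|\|v\|^2-1|\le2\tau/\sqrt n$ with probability $1-o(1)$. In that case \eqref{eq:Z} and \eqref{eq:range} give $s|\log Z(v)|=O(s\tau/\sqrt n)=o(1)$. The lemma now follows from \eqref{eq:small} and Markov's inequality.
\end{proof}

\subsubsection{Distance of Queries to the Hyperplane}\label{sec:margin}

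Run the tester on the samples $Y$ and the function $\sign\inn{w,\cdot}$. The \emph{points of round $j$} are its queries in that round. We count the samples, rescaled to norm $\sqrt n$, among the points of round~$1$. All these points are determined by $(w,Y)$.

\begin{lemma}\label{lem:margins}
There is an event $\cE$, determined by $(w,Y)$ and of probability at least $0.99-o(1)$, such that each of the $(r+1)s$ points $x$ satisfies
\[
\P[|\inn{w,x}|\le z,\ \cE]=O_r(s^{r-1}z)\qquad\text{for all }z>0.
\]
\end{lemma}
\begin{proof}
Let $\Gamma=YY^\top/n$. Given $Y$, the vector $a=(a_i)$ has law $\cN(0,\Gamma)$. Let $\cE_0$ be the event that $\|\Gamma-I_s\|_F^2\le s/\sqrt n$ and that the density of $\cN(0,\Gamma)$ at $a$ is at most twice that of $\cN(0,I_s)$.

Since $\E\|\Gamma-I_s\|_F^2=O(s^2/n)$, the first condition holds with probability $1-o(1)$. When it holds, the two Gaussians are within total variation distance $O(\|\Gamma-I_s\|_F)=o(1)$, by Pinsker's inequality. The second condition then fails with probability at most twice this distance. So $\P[\cE_0]=1-o(1)$.

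Let $\rho_j=(5000rs)^{-j}$. Let $\cE_j$ be the event that $\cE_{j-1}$ holds and every point $x$ of round $j$ has $|\inn{w,x}|>\rho_j$. We claim that every point $x$ of round $j$ satisfies
\begin{equation}\label{eq:round}
\P[|\inn{w,x}|\le z,\ \cE_{j-1}]\le25z/\rho_{j-1}\qquad\text{for all }z>0.
\end{equation}
Each round has at most $2s$ points, so this gives $\P[\cE_{j-1}\setminus\cE_j]\le1/(100r)$. The lemma follows with $\cE=\cE_{r-1}$.

\textbf{First round.} If $x$ is a rescaled sample, then $\inn{w,x}\sim\cN(0,1)$. Otherwise $x$ is determined by $Y$ and the signs of the $a_i$. Fix $Y$ satisfying the first condition in $\cE_0$. Write $x=\sum_i\alpha_iy_i+x_\perp$, with $x_\perp$ orthogonal to the samples. Then
\[
\inn{w,x}=\sum_i\alpha_ia_i+\inn{w,x_\perp},\qquad n\le2n\|\alpha\|^2+\|x_\perp\|^2.
\]
On $\cE_0$ we lose at most a factor $2$ by replacing the law of $a$ with $\cN(0,I_s)$. Having done so, condition on the signs of the $a_i$. Now $\inn{w,x}$ is a sum of independent scaled half-normal variables and a Gaussian. It is therefore log-concave, with variance
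\[
(1-2/\pi)\|\alpha\|^2+\|x_\perp\|^2/n\ge1/6.
\]
A log-concave density on $\R$ with variance $\varsigma^2$ is at most $1/\varsigma$ \cite[Lemma~5.5]{LV07}. So the probability in \eqref{eq:round} is at most $4\sqrt6\,z$.

\textbf{Later rounds.} We may assume $z\le1$. Fix $Y$. The labels of the points before round $j$ partition the values of $w$ into cells. On each cell $K$, those points and the query $x$ are fixed. Let $B$ be the set of $w\in K$ for which $\cE_{j-1}$ holds and $|\inn{w,x}|\le z$.

Consider the translates $B+hx/n$ for $h=0,3z,6z,\dots$ with $h\le\rho_{j-1}$. Such a translation increases $\inn{w,x}$ by $h$, so the translates are disjoint. It changes $\inn{w,x'}$ by at most $h$ for each earlier point $x'$, so the translates lie in $K$. It multiplies the density of $w$ by $\phi(\inn{w,x}+h)/\phi(\inn{w,x})\ge e^{-2}$. There are at least $\rho_{j-1}/(3z)$ translates, and hence
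\[
\P[w\in B]\le\frac{3e^2z}{\rho_{j-1}}\,\P[w\in K].
\]
Summing over the cells proves \eqref{eq:round}.
\end{proof}

\subsection{Putting Everything Together}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:rounds}]
Consider the run of the tester on $Y$ and $\sign\inn{w,\cdot}$. By Lemma~\ref{lem:margins}, \eqref{eq:cross} and \eqref{eq:small}, the ideal probability that one of its points has $|\inn{w,x}|\le|e(x)|$ is at most
\[
0.01+o(1)+O_r(s^r\Delta)\le0.02.
\]
By Lemma~\ref{lem:TV}, the real probability is at most $0.04$.

In the NO instance, the unseen pairs $(y_j,b_j)$ are independent of this run, given $v$. By \eqref{eq:cap}, with probability $1-o(1)$ none of its points lies in an unseen cap. So, by \eqref{eq:F}, with probability at least $0.96-o(1)$ the functions $f$ and $\sign\inn{w,\cdot}$ agree at all its points. In that case the tester has the same run on both functions.

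Under the ideal law, the run on $\sign\inn{w,\cdot}$ is exactly a run on the YES instance. Applying Lemma~\ref{lem:TV} once more, the acceptance probabilities on the two instances differ by at most $0.06+o(1)$. By Lemma~\ref{lem:far}, those of a picky tester differ by at least $1/2-o(1)$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:adaptive}]
An adaptive tester of cost $q$ can draw its samples in advance, and then query its whole decision tree in one round. The resulting non-adaptive tester has cost at most $q+2^q$ and works for $\eps=1/100$. So Theorem~\ref{thm:rounds} gives $q=\Omega(\log n)$.

For the $\Omega(1/\eps)$ bound, compare $f_0=\sign(x_1)$ under $\cN(0,I_n)$ with the following instance. Draw a Gaussian point $z$, and let $f$ be $f_0$ with its value at $z$ flipped. Let $\cD$ put mass $2\eps$ on each of $z/2$, $z$ and $2z$, and let the remaining mass be Gaussian. Every halfspace is wrong at one of these three points, so $f$ is $\eps$-far. With probability at least $0.94$, a tester with at most $1/(100\eps)$ samples sees only the Gaussian part. It then almost surely never queries $z$, and behaves as it does on $f_0$.
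\end{proof}

\section{Lower Bound: Samples}

We use the fact that Wishart matrices with consecutive degrees of freedom are hard to tell apart, which is due to Eldan \cite{Eld15}. We include a short calculation to obtain the constant we need. Kong and Valiant \cite{KV18} prove a related lower bound for regression with unrestricted covariance.

Let $W_{m,k}$ be the law of $XX^\top$, where $X$ is an $m\times k$ matrix of independent standard Gaussians.

\begin{lemma}\label{lem:wishart}
For large $n$ and $m\le n/4$, the total variation distance between $W_{m,n-1}$ and $W_{m,n}$ is at most $0.45$.
\end{lemma}
\begin{proof}
The density of $W_{m,n-1}$ relative to $W_{m,n}$ is proportional to $\det^{-1/2}$. Under $W_{m,n}$, the determinant is a product of independent variables $\chi_k^2$ for $k=n-m+1,\dots,n$. We have $\E[1/\chi_k^2]=1/(k-2)$, and $\E[(\chi^2_k)^{-1/2}]\ge k^{-1/2}$ by Jensen's inequality. So the $\chi^2$-divergence is at most
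\[
\prod_{k=n-m+1}^n\frac k{k-2}-1=\frac{n(n-1)}{(n-m)(n-m-1)}-1\le\frac79+o(1).
\]
The total variation distance is at most half the square root of this.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:samples}]
Suppose that a robust tester uses $m\le n/4$ samples, which form the rows of a matrix $X$. We give two random instances.

\textbf{An instance that must be rejected.} Let $\cD=\cN(0,I_n)$. Choose $j$ uniformly from $\{J+1,\dots,2J\}$, and let $f(x)=(-1)^\beta$, where $\beta$ is the $j$th binary digit of $\Phi(x_1)$. On each line parallel to the first axis, a halfspace changes sign within at most one period of this digit. So its distance from $f$ is at least $1/2-2^{-j}$, which exceeds $\eps$ for large $J$. The tester must output $\Reject$ with probability at least $3/4$.

The $J$ possible label vectors are independent and uniform in $\{\pm1\}^m$. Given $X$, the law of the labels is the empirical distribution of these vectors. Hence, as $J\to\infty$, the tester's input converges in total variation to a Gaussian matrix $X$ with independent uniform labels.

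\textbf{An instance that must not be rejected.} Choose a uniform unit vector $v$, and let
\[
\cD=\cN\big(0,\,I_n-(1-\eta^2)vv^\top\big),\qquad f(x)=\sign\inn{v,x}.
\]
Since $f$ is a halfspace, the tester outputs $\Reject$ with probability at most $1/4$. Here $XX^\top=W+\eta^2\xi\xi^\top$, where $W\sim W_{m,n-1}$ and $\xi\sim\cN(0,I_m)$ are independent, and the labels are the signs of the entries of $\xi$. The matrix $W$ has a density on the symmetric matrices, and translation is continuous in $L^1$. So, as $\eta\to0$, the pair consisting of $XX^\top$ and the labels converges in total variation to $W$ with independent uniform labels.

\textbf{Comparison.} Both the second instance and the limit of the first are invariant under $X\mapsto XO$ for orthogonal $O$. Thus they have the same conditional law of $X$ given $XX^\top$ and the labels. By Lemma~\ref{lem:wishart}, for large $J$ and small $\eta$ the two inputs are within total variation distance $0.46$. But the two rejection probabilities differ by at least $1/2$, a contradiction.
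\end{proof}

\begin{thebibliography}{CFHPS26}
\small
\bibitem[ABFKY23]{ABFKY23} V.~Arora, A.~Bhattacharyya, N.~Fleming, E.~Kelman, and Y.~Yoshida. Low degree testing over the reals. \emph{SODA}, 2023. arXiv:2204.08404.
\bibitem[BBBY12]{BBBY12} M.-F.~Balcan, E.~Blais, A.~Blum, and L.~Yang. Active property testing. \emph{FOCS}, 2012.
\bibitem[BFH21]{BFH21} E.~Blais, R.~Ferreira Pinto Jr., and N.~Harms. VC dimension and distribution-free sample-based testing. \emph{STOC}, 2021.
\bibitem[BLR93]{BLR93} M.~Blum, M.~Luby, and R.~Rubinfeld. Self-testing/correcting with applications to numerical problems. \emph{J.\ Comput.\ Syst.\ Sci.}, 47, 1993.
\bibitem[CFHPS26]{CFHPS26} X.~Chen, R.~Ferreira Pinto Jr., N.~Harms, S.~Patel, and R.~A.~Servedio. Distribution-free halfspace testing with samples. arXiv:2608.11346, 2026.
\bibitem[CFHS26a]{CFHS26a} X.~Chen, R.~Ferreira Pinto Jr., N.~Harms, and R.~A.~Servedio. Distribution-robust halfspace testing. arXiv:2611.27062, 2026.
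\bibitem[CFHS26b]{CFHS26b} X.~Chen, R.~Ferreira Pinto Jr., N.~Harms, and R.~A.~Servedio. Testable testing: Distribution-robust property testing. arXiv:2611.27033, 2026.
\bibitem[CG17]{CG17} C.~L.~Canonne and T.~Gur. An adaptivity hierarchy theorem for property testing. \emph{CCC}, 2017.
\bibitem[CP22]{CP22} X.~Chen and S.~Patel. Distribution-free testing for halfspaces (almost) requires PAC learning. \emph{SODA}, 2022.
\bibitem[Eld15]{Eld15} R.~Eldan. An efficiency upper bound for inverse covariance estimation. \emph{Israel J.\ Math.}, 207, 2015. arXiv:1112.0669.
\bibitem[Erd45]{Erd45} P.~Erd\H os. On a lemma of Littlewood and Offord. \emph{Bull.\ Amer.\ Math.\ Soc.}, 51, 1945.
\bibitem[Ess66]{Ess66} C.-G.~Esseen. On the Kolmogorov--Rogozin inequality for the concentration function. \emph{Z.\ Wahrsch.\ Verw.\ Gebiete}, 5, 1966.
\bibitem[FY20]{FY20} N.~Fleming and Y.~Yoshida. Distribution-free testing of linear functions on $\R^n$. \emph{ITCS}, 2020.
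\bibitem[Har19]{Har19} N.~Harms. Testing halfspaces over rotation-invariant distributions. \emph{SODA}, 2019.
\bibitem[IS03]{IS03} Yu.~I.~Ingster and I.~A.~Suslina. \emph{Nonparametric Goodness-of-Fit Testing Under Gaussian Models}. Springer, 2003.
\bibitem[KM13]{KM13} S.~Khot and D.~Moshkovitz. NP-hardness of approximately solving linear equations over reals. \emph{SIAM J.\ Comput.}, 42, 2013.
\bibitem[KV18]{KV18} W.~Kong and G.~Valiant. Estimating learnability in the sublinear data regime. \emph{NeurIPS}, 2018.
\bibitem[LV07]{LV07} L.~Lov\'asz and S.~Vempala. The geometry of logconcave functions and sampling algorithms. \emph{Random Structures Algorithms}, 30, 2007.
\bibitem[MORS10]{MORS10} K.~Matulef, R.~O'Donnell, R.~Rubinfeld, and R.~A.~Servedio. Testing halfspaces. \emph{SIAM J.\ Comput.}, 39, 2010.
\bibitem[O'D14]{OD14} R.~O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.
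\bibitem[RV23]{RV23} R.~Rubinfeld and A.~Vasilyan. Testing distributional assumptions of learning algorithms. \emph{STOC}, 2023.
\end{thebibliography}

\end{document}
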